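\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}
\title{The Degenerate Third Painlev\'e Equation: Uniform Asymptotics of All Solutions in the
Neighbourhood of the Regular Singular Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kitaev and Vartanian classified the asymptotics as $\tau\to0$, $|\arg\tau|<\pi$, of the individual solutions of
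the degenerate third Painlev\'e equation with formal monodromy $a\notin\mi\Z$. We remove the restrictions on $a$
and $\arg\tau$, and we make the description uniform on the whole, non-compact, monodromy manifold. For
$(1+|a|)|b\tau^2|$ below an absolute constant, every solution is given by an explicit formula in its monodromy
data. The errors have the sharp order $(1+|a|)|b\tau^2|$, with absolute constants. The formulae hold at zeros and
poles, and throughout the transitions between power-like and logarithmic behaviour. We also complete the list of
asymptotics for $a\in\mi\Z$.
\end{abstract}

\section{Introduction}
The subject of this paper is the behaviour near $\tau=0$ of the solutions of
\begin{equation}\label{dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac1\tau\left(-8\varepsilon u^2+2ab\right)+\frac{b^2}{u},
\qquad\varepsilon=\pm1,\quad\varepsilon b>0,\quad a\in\C.
\end{equation}
These solutions are parametrized by the monodromy data of a $2\times2$ linear system \cite{KV04}. Continuing
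\cite{KV04,KV24}, Kitaev and Vartanian \cite{KV} found the asymptotics of $u$ as $\tau\to0$, $|\arg\tau|<\pi$,
for all data with $a\notin\mi\Z$. Depending on the Stokes multipliers, it is power-like, logarithmic, or of
Taylor type. To our knowledge this is the most complete result to date; see \cite{K} for later work on the
correction terms.

That classification has three limitations. First, it leaves $a\in\mi\Z$ to a future paper (for $a=0$, see
\cite{KV24}). Second, each of its formulae concerns one fixed solution. Neither the error nor the neighbourhood
of validity is controlled when the data approach an exceptional value or tend to infinity. Third, $\arg\tau$ is
bounded. We remove all three. Put
\begin{equation}\label{variables}
t=\me^z=\frac{\varepsilon b\tau^2}{2},\qquad q=\varepsilon\tau u,\qquad\eta=(1+|a|)|t|.
\end{equation}
Our main result, Theorems~\ref{th:generic} and \ref{th:resonant} taken together, is the following.
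\emph{There is an absolute constant $c>0$ such that, for every $a\in\C$, every solution of \eqref{dp3}, and every
point of the Riemann surface of $\ln\tau$ with $\eta\leqslant c$, the function $q$ is a quotient whose numerator
and denominator are explicit in the monodromy data, up to errors of order $\eta$ with absolute constants.}
The order $\eta$ is attained (Remark~\ref{rem:sharp}).

To find the formula for a given solution, solve $2\cos2\pi\nu=-\mi s_0^0$, where $s_0^0$ is the Stokes multiplier
at the origin, and let $d$ be the distance from $\nu$ to $\frac12\Z$.
\begin{enumerate}
\item For $d\geqslant1/100$, use Theorem~\ref{th:generic}. Corollary~\ref{cor:poles} locates the poles.
\item For $d\leqslant1/100$, use Theorem~\ref{th:resonant}.
\item For the limit $\tau\to0$ of a fixed solution with $a\in\mi\Z$, use Theorem~\ref{th:integer}.
\end{enumerate}
We treat $u$ only, and not the auxiliary function $\varphi$ of \cite{KV}.

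The proofs start from the series of Gamayun, Iorgov and Lisovyy for the generic tau function \cite{GIL}. From
the asymptotic theorems of \cite{KV} we need only one leading term, on an open set of data. In
Appendix~\ref{app:A} we estimate the series uniformly in its parameters, by refining the hook-length argument
used for convergence in \cite{ILTy,ABT}. That the exponent must be shifted by integers as one moves over the
universal covering is known from the work of Guzzetti \cite{Gu} and Shimomura \cite{Sh} on the sixth and fifth
Painlev\'e equations.

The main difficulty is the region $d\to0$, where the terms of the series have poles of unbounded order. In
Appendix~\ref{app:B} we show that these poles cancel. In Section~\ref{sec:resonant} we carry the estimates into
this region by the maximum principle, applied on suitable holomorphic discs of solutions. Letting $a$ vary along
the discs is what allows us to reach $a\in\mi\Z$.

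\section{The Monodromy Manifold and the Amplitudes}
Write $D=\mathrm d/\mathrm dz$, $\theta=\mi a/2$, $t^x=\me^{xz}$ and $(\pm\mi t)^x=\me^{x(z\pm\pi\mi/2)}$. In the
variables \eqref{variables}, equation \eqref{dp3} becomes
\begin{equation}\label{E}
D^2\ln q=-2q+\frac{at}{q}+\frac{t^2}{q^2}.
\end{equation}
The monodromy manifold $\mathscr M$ consists of the points $(a,s_0^0,s_0^\infty,s_1^\infty,G)$, with
$G=(g_{ij})\in\mathrm{SL}(2,\C)$, such that
\begin{gather}
s_0^\infty s_1^\infty=-1-\me^{-2\pi a}-\mi s_0^0\me^{-\pi a},\qquad
g_{21}g_{22}-g_{11}g_{12}+s_0^0g_{11}g_{22}=\mi\me^{-\pi a},\label{M1}\\
g_{11}^2-g_{21}^2-s_0^0g_{11}g_{21}=\mi s_0^\infty\me^{-\pi a},\qquad
g_{22}^2-g_{12}^2+s_0^0g_{12}g_{22}=\mi s_1^\infty\me^{\pi a}.\label{M2}
\end{gather}
The first equation follows from the others, and $(G,s_0^0)$ are local coordinates on $\mathscr M$. Where
$s_0^\infty=0$ we have $g_{11}g_{21}\neq0$, and hence $\mathrm ds_0^\infty\neq0$. Similarly,
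$\mathrm ds_1^\infty\neq0$ where $s_1^\infty=0$.

We use the isomonodromy correspondence (\cite{KV04}; \cite[Section 2]{KV}) in its standard form. Each point of
$\mathscr M$ determines a solution, and every solution arises in this way. The resulting function $q$ is
meromorphic on $\C\times\mathscr M$, and is holomorphic near every point at which the corresponding solution is
finite and non-zero.

The \emph{exponents} of a point of $\mathscr M$ are the roots $\nu$ of $2\cos2\pi\nu=-\mi s_0^0$. They all have
the same distance $d$ from $\frac12\Z$. Define
\[
\ell_j(x)=g_{1j}\me^{\pi\mi(x+1/4)}+g_{2j}\me^{-\pi\mi(x+1/4)},\qquad p(x)=\frac{x^2-\theta^2}{16x^4}.
\]
For $d>0$, the \emph{amplitude} of an exponent $\nu$ is
\begin{equation}\label{N}
N(\nu)=\frac{\me^{\pi a/2}}{2\pi}\,\frac{\Gamma(-2\nu)^2}{\Gamma(1+2\nu)^2}\,
\Gamma(1+\nu+\theta)\Gamma(1+\nu-\theta)\,\ell_1(\nu)\ell_2(\nu)\,t^{1+2\nu}.
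\end{equation}

\begin{lemma}
For $d>0$, the amplitude is a holomorphic function with values in the Riemann sphere, and
\begin{gather}
N(\nu)N(-\nu)=t^2p(\nu),\qquad N(\nu)N(-\nu-1)=(2\nu+1)^4,\label{Nrel}\\
N(\nu)=\frac{\Gamma(-2\nu)^2}{\Gamma(1+2\nu)^2}\,\frac{\Gamma(1+\nu+\theta)}{\Gamma(\theta-\nu)}\,
\frac{\ell_1(\nu)}{\ell_1(-\nu)}\,(\mi t)^{1+2\nu}.\label{N1}
\end{gather}
Formula \eqref{N1} also holds in the \emph{conjugate} form, with $(\theta,\ell_1,\mi t)$ replaced by
$(-\theta,\ell_2,-\mi t)$.
\end{lemma}
\begin{proof}
Multiplying out and using \eqref{M1} and \eqref{M2}, we get, for every exponent $\nu$,
\begin{gather}
\ell_1(-\nu)\ell_2(\nu)=\me^{2\pi\mi\theta}-\me^{2\pi\mi\nu},\quad
\ell_1(\nu)\ell_1(-\nu)=-s_0^\infty\me^{-\pi a},\quad
\ell_2(\nu)\ell_2(-\nu)=s_1^\infty\me^{\pi a},\label{ell}\\
(\ell_1\ell_2)(\nu)+(\ell_1\ell_2)(-\nu)=4g_{11}g_{22}\sin^22\pi\nu+2\me^{-\pi a}\cos2\pi\nu-2.\label{ellsum}
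\end{gather}
The stated identities follow from the first equation in \eqref{ell}, the relation $\ell_j(x+1)=-\ell_j(x)$, and
the reflection formula for $\Gamma$. Since $d>0$, at most one of $\nu\pm\theta$ is an integer. If it is a
negative integer, then \eqref{N} shows that $N(-\nu-1)$ is holomorphic, and hence so is $1/N(\nu)$. Otherwise
$N(\nu)$ itself is holomorphic.
\end{proof}

Theorem 3.1 of \cite{KV}, with $\varrho=\nu+1$, gives the following in view of \eqref{N1}. If
$-2<\mathrm{Im}\,a<0$, $s_0^\infty s_1^\infty\neq0$ and $-\frac12<\re\nu<0$, then
\begin{equation}\label{KVlead}
q\sim N(\nu)\qquad\text{as }t\to0^+.
\end{equation}

Put $\jp\nu=1+|\nu|$ and
\[
\eta_\nu=\frac{(|a|+\jp\nu)|t|}{\jp\nu^2},\qquad\text{so that}\qquad
\frac{\eta}{\jp\nu^2}\leqslant\eta_\nu\leqslant\frac{\eta}{\jp\nu}.
\]
Fix $K\geqslant4$; the value $K=4$ suffices for the main result. A \emph{triple} at the point $z$ is a collection
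of complex numbers $(\nu,N_+,N_-)$ with $N_+N_-=t^2p(\nu)$. It is \emph{reduced} if
$|N_\pm|\leqslant K\jp\nu^2$. For $N_+\neq0$, its \emph{successor} is the triple $(\nu+1,N'_+,N'_-)$ with
$N'_-=(2\nu+1)^4/N_+$. To a triple we attach
\begin{equation}\label{MN}
\cN=N_++N_-+\frac{at}{4\nu^2},\quad
\cM=1+\frac{N_+}{(2\nu+1)^2}+\frac{N_-}{(2\nu-1)^2},\quad
S=|N_+|+|N_-|+\eta_\nu.
\end{equation}
Finally, write $[T]=TD^2T-(DT)^2$. Then $D^2\ln T=[T]/T^2$, and $[\Omega T]=\Omega^2[T]$ whenever $\Omega$ is a
constant multiple of a power of $t$.

\section{Small-$\tau$ Asymptotics: The Generic Case}
\begin{theorem}\label{th:generic}
Let $d_0>0$, and let $u$ be the solution corresponding to a point of $\mathscr M$ with $d\geqslant d_0$. Suppose
that $\eta\leqslant c$. Then at least one of the triples $(\nu,N(\nu),N(-\nu))$, with $\nu$ an exponent, is
reduced, and for every such triple
\begin{equation}\label{main}
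q=\frac{\cN+\cO(\eta_\nu S)}{\big(\cM+\cO(\eta_\nu)\big)^2}.
\end{equation}
The number $c>0$ and the implied constants depend only on $d_0$ and $K$.
\end{theorem}
\begin{proof}
Put $R(\nu)=N(\nu)/(2\nu+1)^2$. By \eqref{Nrel}, $R(\nu+n)\to0$ and $R(\nu-n)=1/R(n-\nu-1)\to\infty$ as
$n\to+\infty$. So each class of exponents modulo $\Z$ has a leftmost member $\nu$ with $|R(\nu)|\leqslant1$. This
member also satisfies $|R(-\nu)|\leqslant1$, and its triple is reduced.

Let $T_\nu$ be the series \eqref{T} built from the triple $(\nu,N(\nu),N(-\nu))$. By Lemma~\ref{lem:A}, it is
enough to prove that
\begin{equation}\label{exact}
q=D^2\ln T_\nu\qquad\text{whenever $d>0$ and $N(\pm\nu)\neq\infty$.}
\end{equation}

First take data as in \eqref{KVlead}. By Appendix~\ref{app:A}, $\tilde q=D^2\ln T_\nu$ solves \eqref{E}, and
$\tilde q\sim N(\nu)$. Thus $w=\ln(q/\tilde q)\to0$ as $z\to-\infty$, and \eqref{E} gives
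$D^2w=\cO(\me^{\alpha z})w$ for some $\alpha>0$. Hence $Dw$ has a limit, which must be zero, and
\[
w(z)=\int_{-\infty}^z(z-x)\,\cO(\me^{\alpha x})\,w(x)\,\mathrm dx.
\]
Taking suprema shows that $w=0$ near $-\infty$, so $q=\tilde q$.

Now consider the manifold of all pairs consisting of a point of $\mathscr M$ and an exponent as in \eqref{exact}.
On its dense open subset $s_0^\infty\neq0$, the equation $\det G=1$ and the second equation in \eqref{M1}
determine $g_{12}$ and $g_{22}$. So $(a,\nu,g_{11},g_{21})$ identifies this subset with the complement of an
analytic set in $\C^4$. The manifold is therefore connected, and \eqref{exact} follows by analytic continuation.
\end{proof}

\begin{remark}
The denominator in \eqref{main} vanishes at the poles of $q$. When it vanishes, one of $|N_\pm|$ is bounded below
and the other is $\cO(\eta_\nu^2)$, so the numerator is not zero. For a fixed solution with
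$|\re\nu|\leqslant\frac12$ and bounded $\arg\tau$, the leading part of \eqref{main} is essentially the formula of
\cite[Appendix A.3]{KV}.\hfill$\blacksquare$
\end{remark}

\begin{corollary}\label{cor:poles}
Let $d\geqslant d_0$. There are $c,C>0$, depending only on $d_0$, with the following property. If $\nu$ is an
exponent and $z_0$ is a root of $N(\nu)=-(2\nu+1)^2$ with $\eta\leqslant c$, then the disc
$|z-z_0|\leqslant C\eta_\nu/\jp\nu$ contains exactly one pole of $q$. Every pole with $\eta\leqslant c/2$ lies in
such a disc.
\end{corollary}
\begin{proof}
The poles of $q$ are the zeros of $T_\nu$. For $|(2\nu+1)(z-z_0)|\leqslant1$, Lemma~\ref{lem:A} gives
$T_\nu=1-\me^{(2\nu+1)(z-z_0)}+\cO(\eta_\nu)$, and Rouch\'e's theorem applies. Conversely, take a reduced triple
at a pole. Then $1+R(\nu)+R(-\nu)=\cO(\eta_\nu)$ and $R(\nu)R(-\nu)=\cO(\eta_\nu^2)$, so one of $R(\pm\nu)$
equals $-1+\cO(\eta_\nu)$.
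\end{proof}

\begin{remark}\label{rem:sharp}
For fixed $\nu$, the series \eqref{T} shows that
$\cM=\frac{at}4\big((\nu+1)^{-2}-\nu^{-2}\big)+\cO(\eta^2)$ at the pole near $z_0$. So for $|a|\geqslant1$ the
error in the denominator of \eqref{main} has exactly the order $\eta$.\hfill$\blacksquare$
\end{remark}

\section{Small-$\tau$ Asymptotics: Transition to Logarithmic Behaviour}\label{sec:resonant}
Let $r=1/100$ and $d\leqslant r$. The exponents are then $h\pm\delta+\Z$, with $h\in\{0,\frac12\}$ and
$|\delta|=d$, and $\delta^2$ is a holomorphic function of $s_0^0$. Define
\begin{equation}\label{y}
y=\frac{N(\delta)+N(-\delta)}{t}+\frac{a}{4\delta^2}\ \ (h=0),\qquad
y=\frac1{N(-\frac12-\delta)}+\frac1{N(-\frac12+\delta)}+\frac1{2\delta^2}\ \ (h=\tfrac12).
\end{equation}
By \eqref{Nrel},
\begin{equation}\label{yeq}
(Dy)^2=4\delta^2y^2-2ay-1\quad(h=0),\qquad(Dy)^2=4\delta^2y^2-4y\quad(h=\tfrac12).
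\end{equation}
Put $Y=|y|/(1+|a|)$ if $h=0$, and $Y=|y|$ if $h=\frac12$. The operator $D+1$ is invertible on the kernel of
$D^3-4\delta^2D$, which contains $y$. We set
\[
\hat y=(D+1)^{-2}y=y+\frac{(3-4\delta^2)D^2y-2Dy}{(1-4\delta^2)^2},\qquad
P_\pm=\frac t2\big(a\pm\mi(D+1)\big)\hat y.
\]

When $Y$ is large, we replace $\delta$ by the local growth rate $\delta_*=Dy/(2y)$, and put
$\nu_j=h+\delta_*+j$. Define triples $(\nu_j,N^j_+,N^j_-)$, $j\geqslant j_0$, by
\begin{equation}\label{rec}
\begin{gathered}
j_0=1,\quad N^1_-=\frac{(1+2\delta_*)^4}{ty}\quad(h=0),\qquad j_0=0,\quad N^0_-=\frac1y\quad(h=\tfrac12),\\
N^j_+=\frac{t^2p(\nu_j)}{N^j_-},\qquad N^{j+1}_-=\frac{(2\nu_j+1)^4}{N^j_+}.
\end{gathered}
\end{equation}
Let $\vartheta$ be one of $\pm\theta$ with $\re\vartheta\geqslant0$. Let $\mathscr E$ be the set of data with
$d\leqslant r$ for which either $s_0^\infty=0$ and $\re\theta>\frac14$, or $s_1^\infty=0$ and
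$\re\theta<-\frac14$.

\begin{lemma}\label{lem:y}
Outside $\mathscr E$, the function $y$ is holomorphic in $z$ and in the monodromy data, including at $\delta=0$.
Near a point of $\mathscr E$, the functions $1/y$ and $\delta_*$ are holomorphic. Moreover, there is
$j\geqslant j_0$ such that $N^j_\pm$ are holomorphic there, and $1/y=N^j_-=0$ and $\nu_j=\vartheta$ on
$\mathscr E$.
\end{lemma}
\begin{proof}
Assume $\re\theta>-\frac14$; for $\re\theta<\frac14$ one uses the conjugate form of \eqref{N1}. Put
\begin{equation}\label{Edelta}
E(\delta)=(\mi t)^{2\delta}\frac{\Gamma(1-2\delta)^2}{\Gamma(1+2\delta)^2}\,
\frac{\Gamma(1-h+\theta+\delta)}{\Gamma(1-h+\theta-\delta)}\,\frac{\ell_1(h+\delta)}{\ell_1(h-\delta)}.
\end{equation}
Then \eqref{N1} gives
\begin{equation}\label{yE}
4\delta^2y=\begin{cases}a+\mi(\theta-\delta)E(\delta)+\mi(\theta+\delta)E(-\delta),&h=0,\\
2-E(\delta)-E(-\delta),&h=\frac12.\end{cases}
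\end{equation}
Multiply the right-hand side by $\ell_1(h+\delta)\ell_1(h-\delta)$, which equals $s_0^\infty\me^{-\pi a}$ up to
sign. The product is holomorphic in $(z,a,G,\delta)$, is even in $\delta$, and vanishes at $\delta=0$. Hence
$s_0^\infty y$ is holomorphic.

On $s_0^\infty=0$, choose the sign of $\delta$ so that $\ell_1(h-\delta)=0$. Then $\ell_1(x)$ is a non-zero
multiple of $\sin\pi(x-h+\delta)$, and \eqref{ell} gives $\theta=h+\delta+j$ with an integer $j\geqslant0$. By
\eqref{yE}, $s_0^\infty y$ is there a non-zero multiple of $t^{2\delta}$ if $h=\frac12$, and of $j\,t^{2\delta}$
if $h=0$.

Recall that $\mathrm ds_0^\infty\neq0$. If $h=j=0$, it follows that $y$ is holomorphic. The other cases form
$\mathscr E$. Near them, $1/y$ is $s_0^\infty$ times a non-vanishing holomorphic function, and $\delta_*$ is
holomorphic and equal to $\delta$ on $\mathscr E$. So $\nu_j-\theta$ vanishes on $\mathscr E$, and
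$y(\nu_j-\theta)$ is holomorphic. The assertion about $N^j_\pm$ now follows from \eqref{rec}.
\end{proof}

On $\mathscr E$ we put $Y=\infty$, and start the recursion \eqref{rec} from the triple given by the lemma.

\begin{theorem}\label{th:resonant}
Let $u$ be the solution corresponding to a point of $\mathscr M$ with $d\leqslant r$. Suppose that
$\eta\leqslant c$.
\begin{enumerate}
\item[\bf(1)] If $h=0$ and $\eta Y\leqslant K$, then
\[
q=\frac{t\big(y+\cO(\eta)(|y|+1+|a|)\big)}{\big(1+t\hat y+\cO(\eta)\big)^2}.
\]
\item[\bf(2)] If $h=\frac12$ and $\eta Y\leqslant K$, then
\[
q=\frac{(1+P_+)(1+P_-)+\cO(\eta)}{\big(\sqrt y+\cO(\eta)(1+|y|^{1/2})\big)^2}.
\]
\item[\bf(3)] If $\eta Y\geqslant1/K$, then \eqref{main} holds for every reduced triple
$(\nu_j,N^j_+,N^j_-)$, where the last term of $\cM$ is omitted if $j=0$. If $\eta Y\geqslant1$, then the first
$j\geqslant j_0$ with $|N^j_+|\leqslant|2\nu_j+1|^2$ exists and gives a reduced triple.
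\end{enumerate}
The number $c>0$ and the implied constants depend only on $K$.
\end{theorem}
\begin{proof}
Until the last paragraph, the data lie outside $\mathscr E$. We use the manifold $\mathscr Y$ and the holomorphic
function $\cT$ of Appendix~\ref{app:B}. The function $y$ (for $h=\frac12$, its entire square root $\chi$) defines
a point of $\mathscr Y$, and $q=[\cT]/\cT^2$. This is \eqref{exact} for $\delta\neq0$, and follows by continuity
for $\delta=0$. We fix $z$ and estimate $\cT$ and $[\cT]$ at $z$, as functions on $\mathscr Y$.

\smallskip
\emph{Item} (1). Keep $a$ and $y(z)$ fixed, and let $\delta^2$ and $Dy(z)$ vary subject to \eqref{yeq} and
$|\delta|\leqslant2r$. This is a compact analytic curve with boundary $|\delta|=2r$. On the boundary,
\eqref{tr0} gives $|N_\pm|\leqslant C|t|(|y|+1+|a|)=\cO(1)$, $\cN=ty$ and $\cM=1+t\hat y+\cO(\eta)$. By
Lemma~\ref{lem:A},
\[
\cT-1-t\hat y=\cO(\eta),\qquad[\cT]-ty=\cO(\eta)|t|(|y|+1+|a|)
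\]
there. The left-hand sides are holomorphic on the curve, and the bounds are constant on it. By the maximum
principle, the bounds hold on the whole curve.

\smallskip
\emph{Item} (2). Use the analogous curve with $a$ and $\chi(z)$ fixed. On its boundary, choose the sign of
$\delta$ so that $|\chi_+|\geqslant|\chi_-|$ in \eqref{tr1}, and put $\nu=\frac12+\delta$. Since
$\chi_++\chi_-=\chi$ and $\chi_+\chi_-=1/(4\delta^2)$, we have $|\chi_+|\asymp1+|\chi|$, and so
$\eta\chi_+^2=\cO(1)$. The triple has $N_-=\chi_+^{-2}$ and $N_+=t^2p(\nu)\chi_+^2=\cO(\eta)$, whence
$\chi_+^2S=\cO(1)$. Lemma~\ref{lem:A} gives $\cT=\chi+\cO(\eta\chi_+)$ and
\[
[\cT]=1+\frac{at}{4\nu^2}\chi_+^2+t^2p(\nu)\chi_+^4+\cO(\eta)
=\prod_\pm\Big(1+\frac{t(a\pm2\mi\nu)}{8\nu^2}\chi_+^2\Big)+\cO(\eta).
\]
Now $y=\chi_+^2+1/(2\delta^2)+\chi_-^2$ and $(D+1)\chi_+^2=2\nu\chi_+^2$. So the two factors are bounded and
equal $1+P_\pm+\cO(\eta)$. Apply the maximum principle to $\cT-\chi$ and $[\cT]-(1+P_+)(1+P_-)$.

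\smallskip
\emph{Item} (3). By \eqref{yeq}, $\delta^2=\delta_*^2+\cO(1/Y)$, so $|\delta_*|\leqslant2r$ when $c$ is small.
For $\eta Y\geqslant1$ we have $|N_-^{j_0}|\leqslant4$, and $N_+^j\to0$ as $j\to\infty$. This proves the last
assertion of the item. We prove the first in three steps.

\emph{Step 1: a lower bound for $Y$.} In this step and the next we assume only that
$|\delta_*|\leqslant6r$, $\re\vartheta\geqslant-4r$ and $N^j_-=\cO(\jp{\nu_j}^2)$, and, if $j=j_0$, that
$1/Y=\cO(\eta)$. Put $n=j-j_0$. Let $\omega$ be the least of the numbers $1$ and $|\nu_i-\vartheta|$,
$j_0\leqslant i<j$, and put $\epsilon=1/(\omega Y)$. By \eqref{rec},
\begin{equation}\label{prod}
\frac1{N^j_-}=\frac1{N^{j_0}_-}\prod_{i=j_0}^{j-1}\frac{t^2p(\nu_i)}{(2\nu_i+1)^4}.
\end{equation}
The $i$th factor is at most $C\eta^2\min(1,|\nu_i-\vartheta|)$ in modulus, and $|1/N_-^{j_0}|\leqslant CY$. Thus
$|1/N_-^j|\leqslant C\omega Y(C\eta^2)^n$. In particular, $\epsilon\leqslant C(n+1)^2(C\eta^2)^n$ for
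$n\geqslant1$. For every $n\geqslant0$ we conclude that
\begin{equation}\label{small}
|1/N^j_-|\leqslant CY,\qquad(n+1)^2\epsilon\leqslant\frac{C\eta}{(n+1)^2}=\cO(\eta_{\nu_j}).
\end{equation}

\emph{Step 2: comparison with the exact triples.} Suppose in addition that $|\delta_*|\geqslant r/4$. Choose the
sign of $\delta$ so that $\delta=\delta_*+\cO(1/Y)$. Let $(\tilde\nu_i,\tilde N^i_+,\tilde N^i_-)$, with
$\tilde\nu_i=h+\delta+i$, be the triple \eqref{tr0} or \eqref{tr1} and its successors. These formulae give
\[
\tilde N^0_+=ty\big(1+\cO(1/Y)\big)\quad(h=0),\qquad\chi_+=\chi\big(1+\cO(1/Y)\big)\quad(h=\tfrac12).
\]
Since $\re(\nu_i+\vartheta)\geqslant\frac14$ for $i\geqslant j_0$, replacing $\nu_i$ by $\tilde\nu_i$ multiplies
each factor in \eqref{prod} by $1+\cO(\epsilon)$. Hence
\begin{equation}\label{cmp-}
\tilde N^i_-=N^i_-\big(1+\cO((n+1)\epsilon)\big),\qquad j_0\leqslant i\leqslant j.
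\end{equation}
Also $t^2(p(\tilde\nu_j)-p(\nu_j))=\cO(\eta_{\nu_j}^2/Y)$. With \eqref{small}, this gives
\begin{equation}\label{cmp+}
\tilde N^j_+=N^j_+\big(1+\cO(\eta_{\nu_j})\big)+\cO(\eta_{\nu_j}^2).
\end{equation}
Define
\[
\Omega=\chi\prod_{i=1}^j\frac{(2\nu_i-1)^2}{N^i_-},\qquad
\tilde\Omega=\chi_+\prod_{i=1}^j\frac{(2\tilde\nu_i-1)^2}{\tilde N^i_-},
\]
omitting the factors $\chi$ and $\chi_+$ if $h=0$. By \eqref{shift}, $\cT=\tilde\Omega\,T_{\tilde\nu_j}$, and
$\tilde\Omega$ is a multiple of a power of $t$. By \eqref{small} and \eqref{cmp-},
$\tilde\Omega/\Omega=1+\cO(\eta_{\nu_j})$. If also $N^j_+=\cO(\jp{\nu_j}^2)$, then Lemma~\ref{lem:A} yields
\begin{equation}\label{goal}
\cT/\Omega-\cM=\cO(\eta_{\nu_j}),\qquad[\cT]/\Omega^2-\cN=\cO(\eta_{\nu_j}S),
\end{equation}
where $\cM,\cN,S$ belong to $(\nu_j,N^j_+,N^j_-)$. For $j=0$, the omitted term of $\cM$ is
$\cO(1/Y)=\cO(\eta)$.

\emph{Step 3: the disc.} Start from the given solution and reduced triple. For $|\zeta|\leqslant4r$, replace
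$\delta_*$ by $\delta_*+\zeta$ and $\vartheta$ by $\vartheta+\zeta$, changing $a$ accordingly. Keep $N^j_-$
fixed, and determine $y(z)$ from \eqref{rec} and \eqref{prod}.

The differences $\nu_i-\vartheta$ do not depend on $\zeta$, and $\re(\nu_i+\vartheta)\geqslant\frac14$. Therefore
$y(z)$ and $\Omega$ are holomorphic and non-zero functions of $\zeta$, while $\eta$, $\eta_{\nu_j}$, $|N^j_+|$ and
$S$ change by bounded factors only. If $j=j_0$, the same is true of $Y$. Thus Step 1 applies on the whole disc,
and $1/Y=\cO(\eta)$ there.

Set $Dy(z)=2\delta_*y(z)$, and define $\delta^2$ by \eqref{yeq}. Since $\delta^2=\delta_*^2+\cO(\eta)$, we obtain
a holomorphic disc in $\mathscr Y$. On its boundary $|\delta_*|\geqslant2r$, so \eqref{goal} holds there. The
left-hand sides of \eqref{goal} are holomorphic in $\zeta$, so \eqref{goal} holds at $\zeta=0$. This proves
\eqref{main}.

\smallskip
Finally, approximate a point of $\mathscr E$ by points outside $\mathscr E$ with the same $s_0^0$. By
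Lemma~\ref{lem:y}, the triples converge, and the hypotheses of item (3) hold nearby with $2K$ in place of $K$.
The error terms are uniformly bounded, so we can pass to the limit along a subsequence. This gives \eqref{main}
where $q\neq0,\infty$, and a further limit in $z$ gives it at the zeros and poles.
\end{proof}

\section{Special Solutions: $a\in\mi\Z$}
For $a\notin\mi\Z$, equation \eqref{E} has a unique power-series solution
$\sum_{n\geqslant1}\beta_n(a)t^n$. Here $\beta_1=-1/a$, and for $n\geqslant2$
\[
\frac{(n-1)^2+a^2}{a}\,\beta_n=\frac12\sum_{\substack{i+j=n+1\\i,j\geqslant2}}(i-j)^2\beta_i\beta_j
+2\sum_{i+j+l=n+1}\beta_i\beta_j\beta_l.
\]
At $a=\mp\mi k$, $k\geqslant1$, the coefficients $\beta_1,\dots,\beta_k$ are regular. Let $\beta^*_{k+1}$ be the
constant term of the Laurent expansion of $\beta_{k+1}(a)$ at this point. Below, $\psi=\Gamma'/\Gamma$ and
$\gamma=-\psi(1)$.

\begin{theorem}\label{th:integer}
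Let $u$ be the solution corresponding to a point of $\mathscr M$ with $a=\mp\mi k$, $k\in\Z_{\geqslant0}$. Put
$(s,\ell)=(s_0^\infty,\ell_1)$ for the upper sign and $(s,\ell)=(s_1^\infty,\ell_2)$ for the lower sign. If
$k=0$, choose the sign so that $s\neq0$. Then exactly one of the following holds as $\tau\to0$ with bounded
argument; here the constants may depend on the solution.
\begin{enumerate}
\item[\bf(1)] $(s_0^0)^2\neq-4$. Then \eqref{main} holds with $N_\pm=N(\pm\nu)$, for any exponent with
$|\re\nu|\leqslant\frac12$.
\item[\bf(2)] $s\neq0$, and $s_0^0=2\mi$ $(h=0)$ or $s_0^0=-2\mi$ $(h=\frac12)$. Define
\[
Z=\ln t\pm\frac{\pi\mi}2+4\gamma+\psi\Big(1-h+\frac k2\Big)+\frac{\ell'(h)}{\ell(h)}.
\]
Then
\[
q=\pm\mi tZ\Big(\frac k2Z-1\Big)\big(1+\cO(t\ln^2t)\big)\quad(h=0),\qquad
q=-\frac{1+\cO(t\ln^2t)}{Z^2}\quad(h=\tfrac12).
\]
\item[\bf(3)] $s=0$ and $k\geqslant1$. Then $q$ has the convergent expansion
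\begin{multline*}
q=\sum_{n=1}^k\beta_nt^n+t^{k+1}\Big(\beta^*_{k+1}\pm\frac{\mi(\mp\mi)^k}{(k!)^3}
\Big(\ln t\pm\frac{\pi\mi}2-3\psi(k+1)\mp2\pi\mi g_{11}g_{22}\Big)\Big)\\
+\sum_{n\geqslant k+2}t^nQ_n(\ln t),
\end{multline*}
where the $Q_n$ are polynomials.
\end{enumerate}
\end{theorem}
\begin{proof}
If $s_0^\infty s_1^\infty=0$, then $s_0^0=2\mi(-1)^k$ by \eqref{M1}. In that case $s_0^\infty$ and $s_1^\infty$
are non-zero multiples of $\ell_1(h)^2$ and $\ell_2(h)^2$, which cannot both vanish because $\det G=1$. So the
sign can be chosen as stated for $k=0$, and the three cases are exclusive and exhaustive.

In case (1), the amplitudes $N(\pm\nu)$ are finite and stay bounded, so Theorem~\ref{th:generic} applies. In
case (2), \eqref{Edelta} or its conjugate gives $E(\delta)=\exp(2\delta Z+\cO(\delta^3))$. By \eqref{yE},
$y=\pm\mi Z(\frac k2Z-1)$ if $h=0$, and $y=-Z^2$ if $h=\frac12$. Now apply items (1) and (2) of
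Theorem~\ref{th:resonant}.

In case (3), deform the data as follows. Put $\vartheta=\pm\theta=\frac k2+\delta$, with $|\delta|\leqslant r/2$,
and $s_0^0=2\mi\cos2\pi\vartheta$. Keep $g_{11}$ and $g_{22}$ fixed, and determine the other entries of $G$ from
$\ell(-\vartheta)=0$ and $\det G=1$. The second equation in \eqref{M1} is equivalent to the first in \eqref{ell},
which holds at $\nu=\theta$. So this is a holomorphic disc in $\mathscr E$. For $\delta\neq0$, formulae \eqref{N}
and \eqref{ellsum} give $N(-\vartheta)=0$ and
\begin{equation}\label{Ntheta}
N(\vartheta)=\frac{2\pi\me^{\mp\pi\mi\vartheta}}{\Gamma(1+2\vartheta)^3}
\Big(g_{11}g_{22}-\frac12\pm\frac\mi2\cot2\pi\delta\Big)t^{k+1+2\delta}.
\end{equation}

Consider the triple $(\vartheta,N^j_+,0)$ of Lemma~\ref{lem:y}. On the circle $|\delta|=r/2$, estimate
\eqref{cmp+} holds by continuity, and shows that $N^j_+=\cO(|t|^{2-r})$. Since $N^j_+$ is holomorphic, the same
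bound holds on the disc. Item (3) of Theorem~\ref{th:resonant} then gives $q=-t/a+o(t)$, uniformly on the disc.
So for small $t$ the value of $q$ is holomorphic in $\delta$, and its value at $\delta=0$ is its mean over the
circle.

On the circle, \eqref{exact} represents $q$ as a convergent power series in $t$ and $t^{k+1+2\delta}$. Its
coefficients are meromorphic in the disc, with poles only at $\delta=0$. It consists of
$\sum_{n\leqslant k+1}\beta_nt^n+N(\vartheta)$ and of multiples of $t^{n+2m\delta}$ with $n\geqslant k+2$.
Taking means term by term replaces each term by the constant term of its Laurent expansion in $\delta$, which is
$t^n$ times a polynomial in $\ln t$. For \eqref{Ntheta}, this gives the expression in the statement.
\end{proof}

\begin{remark}
The solutions with $s_0^\infty s_1^\infty\neq0$ are already covered by the formulae of \cite{KV}, and $k=0$ is
treated in \cite{KV24}. The two families with $s_0^\infty s_1^\infty=0$ and $k\geqslant1$ were missing. For
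example, if $a=-\mi$ and $s_0^\infty=0$, then $\beta_2^*=\frac52$ and
\[
q=-\mi t+t^2\Big(\ln t-\frac12+3\gamma+\frac{\pi\mi}2-2\pi\mi g_{11}g_{22}\Big)+\cdots.
\]
\hfill$\blacksquare$
\end{remark}

\appendix
\section{Appendix. The Complete Power-Like Expansion}\label{app:A}
For $2\nu\notin\Z$, define $B(\nu)=\sum_{k\geqslant0}B_k(\nu)t^k=1+at/(4\nu^2)+\cdots$ by
\begin{multline*}
B(\nu)=\sum_{\lambda,\mu}(\mi t)^{|\lambda|+|\mu|}
\prod_{(i,j)\in\lambda}\frac{\nu-\theta+i-j}{\mathsf h_\lambda(i,j)^2(\lambda'_j+\mu_i-i-j+1+2\nu)^2}\\
\times\prod_{(i,j)\in\mu}\frac{-\nu-\theta+i-j}{\mathsf h_\mu(i,j)^2(\lambda_i+\mu'_j-i-j+1-2\nu)^2}.
\end{multline*}
The sum is over pairs of Young diagrams, a prime denotes transposition, and $\mathsf h$ is the hook length. Note
that $B$ is even in $\nu$. Let $\mathsf G$ be the Barnes function, and put
$A(\nu)=\prod_\pm\mathsf G(1-\theta\pm\nu)/\mathsf G(1\pm2\nu)$.

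We use the following known result. For generic $\nu$ and $x$, the series
\[
H=D\ln\sum_{n\in\Z}x^nA(\nu+n)(\mi t)^{(\nu+n)^2}B(\nu+n)
\]
satisfies, coefficient by coefficient,
\begin{equation}\label{sigma}
(D^2H-DH)^2=4(DH)^2(H-DH)-2at\,DH-t^2.
\end{equation}
This is the $P_{\mathrm{III}'_2}$ formula of \cite[Sections 2.4 and 4]{GIL}, with variable $\mi t$ and
$\theta_*=-\theta$. It is derived there by confluence from the analogous formula for the sixth Painlev\'e
equation, which has since been proved \cite{ILT,BS,GL}. The confluence is termwise: after clearing denominators,
each coefficient of the equation is a finite sum.

Put $q=DH$, solve \eqref{sigma} for $H$, and differentiate. The result is \eqref{E} multiplied by
$\frac12(D\ln q-1)$. So $q$ satisfies \eqref{E}.

Given a triple with $2\nu\notin\Z$, extend $N_\pm$ to all $z$ as multiples of $t^{1\pm2\nu}$. Put
$\kappa(\nu)=p(\nu)/(4\nu^2-1)^2$ and $W_0=1$, and define
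\begin{equation}\label{T}
T_\nu=\sum_{n\in\Z}W_nB(\nu+n),\qquad
W_{\pm n}=\Big(\frac{N_\pm}{(2\nu\pm1)^2}\Big)^n\prod_{k=1}^{n-1}\big(t^2\kappa(\nu\pm k)\big)^{n-k}\quad(n\geqslant1).
\end{equation}
Since $A(\nu+1)A(\nu-1)=-\kappa(\nu)A(\nu)^2$, the series in the definition of $H$ is a multiple of
$t^{\nu^2}T_\nu$. So $D^2\ln T_\nu$ solves \eqref{E} for generic triples, and by continuity for all. The relation
$W_{n+1}W_{n-1}=t^2\kappa(\nu+n)W_n^2$ shows that a triple and its successor are related by
\begin{equation}\label{shift}
T_\nu=W_1T_{\nu+1},\qquad W_1=(2\nu+1)^2/N'_-.
\end{equation}

\begin{lemma}\label{lem:A}
Let $\mathrm{dist}(\nu,\frac12\Z)\geqslant d_0$. The series \eqref{T} converges absolutely, and locally uniformly
in all its variables, for $\eta<c(d_0)$. If the triple is reduced and $\eta\leqslant c(d_0,K)$, then
\[
T_\nu=\cM+\cO(\eta_\nu),\qquad[T_\nu]=\cN+\cO(\eta_\nu S),
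\]
with constants depending only on $d_0$ and $K$.
\end{lemma}
\begin{proof}
Let $|\lambda|+|\mu|=k$. Each numerator in $B$ is at most $|\theta|+|\nu|+k$ in modulus. Each linear factor in
the denominators differs from $\pm2\nu$ by an integer of modulus at most $k$. Its modulus is therefore at least
$2d_0$, and at least $|\nu|$ if $k\leqslant|\nu|$. By the hook-length formula, the sum of $\prod\mathsf h^{-2}$
over these pairs of diagrams is $2^k/k!$. Hence
\[
|B_kt^k|\leqslant(C\eta_\nu)^k\quad(k\leqslant|\nu|),\qquad|B_kt^k|\leqslant(C\eta)^k\quad(k>|\nu|).
\]
Since $\eta^m2^{-|\nu|}=\cO(\eta_\nu^m)$, it follows for small $\eta$ that
\begin{equation}\label{Best}
\sum_{k\geqslant m}k^2|B_k(\nu)t^k|=\cO(\eta_\nu^m),\qquad m=1,2.
\end{equation}
Next, $|t^2\kappa(x)|\leqslant C\eta_x^2/\jp x^4\leqslant C\eta^2$ for $x\in\nu+\Z$. So
$|W_{\pm n}|\leqslant|W_{\pm1}|^n(C\eta^2)^{n(n-1)/2}$, which proves convergence.

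For a reduced triple, $|W_{\pm1}|\leqslant C|N_\pm|/\jp\nu^2=\cO(1)$. Since $\eta_{\nu\pm1}\asymp\eta_\nu$, we
get
\begin{equation}\label{West}
|W_{\pm n}|\leqslant|W_{\pm1}|(C\eta_\nu^2)^{n-1}.
\end{equation}
The monomial $X_{n,k}=W_nB_k(\nu+n)t^k$ has exponent $2n\nu+n^2+k$. Give it the weight $(1+n^2+k)^2$, and call it
\emph{minor} unless it is $1$ or $W_{\pm1}$. By \eqref{Best} and \eqref{West}, the weighted sum of the moduli is
\begin{itemize}
\item $\cO(\eta_\nu)$ over all minor monomials;
\item $\cO(S/\jp\nu^2)$ over all monomials with $n\neq0$;
\item $\cO(\eta_\nu S/\jp\nu^2)$ over the minor monomials with $n\neq0$.
\end{itemize}
The first bound gives the estimate for $T_\nu$.

The quantity $[T_\nu]$ is the sum, over unordered pairs of distinct monomials, of their product times the squared
difference of their exponents. The pairs $(1,W_{\pm1})$ and $(1,B_1t)$ give $\cN$. The remaining pairs with both
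$n=0$ give $\cO(\eta_\nu^2)$, and so does the pair $(W_1,W_{-1})$. Every other pair consists either of $1$ and a
minor monomial with $n\neq0$, or of a monomial with $n\neq0$ and a minor monomial. The squared difference of the
exponents is at most $C\jp\nu^2$ times the product of the weights, so these pairs contribute $\cO(\eta_\nu S)$.
\end{proof}

\section{Appendix. The Complete Expansion Near the Logarithmic Cases}\label{app:B}
Let $|\delta|<1/10$. For $h=0$, let $\mathscr Y$ be the set of all $(a,\delta^2,y)$, where $y$ is an entire
function with
\[
D^2y=4\delta^2y-a,\qquad(Dy)^2=4\delta^2y^2-2ay-1.
\]
For $h=\frac12$, let $\mathscr Y$ be the set of all $(a,\delta^2,\chi)$ with
\[
D^2\chi=\delta^2\chi,\qquad(D\chi)^2=\delta^2\chi^2-1,
\]
and put $y=\chi^2$. In each case the Cauchy data at any point $z$ identify $\mathscr Y$ with an open subset of a
smooth hypersurface in $\C^4$. For $\delta\neq0$, define a triple and a series $\cT$ by
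\begin{align}
&h=0:&&\nu=\delta,\quad N_\pm=\frac t2\Big(y-\frac a{4\delta^2}\pm\frac{Dy}{2\delta}\Big),&&\cT=T_\nu;\label{tr0}\\
&h=\tfrac12:&&\nu=\tfrac12+\delta,\quad N_-=\chi_+^{-2},\quad
\chi_\pm=\frac12\Big(\chi\pm\frac{D\chi}\delta\Big),&&\cT=\chi_+T_\nu.\label{tr1}
\end{align}
When $y$ is given by \eqref{y}, this triple is $(\nu,N(\nu),N(-\nu))$.

The series $T_\nu$ is unchanged by $(\nu,N_+,N_-)\mapsto(-\nu,N_-,N_+)$. Together with \eqref{shift} and
$\chi_+\chi_-=1/(4\delta^2)$, this shows that $\cT$ is even in $\delta$. Collecting the monomials
$t^{m+n\delta}$ with the same $m$, we get
\begin{equation}\label{F}
\cT=\sum_{m\geqslant0}t^mF_m,\qquad F_0=1,\ F_1=\hat y\quad(h=0),\qquad F_0=\chi\quad(h=\tfrac12).
\end{equation}
Each $F_m$ is a polynomial in $a,y,Dy$ (respectively $a,\chi,D\chi$). Its coefficients are rational in
$\delta^2$, and their only possible pole for $|\delta|\leqslant1/10$ is at $\delta=0$.

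\begin{lemma}
The functions $F_m$ are holomorphic on $\mathscr Y\times\C$, and are polynomials in $z$ at $\delta=0$. The
series \eqref{F} converges locally uniformly for $\eta<c$, where $c$ is an absolute constant.
\end{lemma}
\begin{proof}
As functions of the Cauchy data, $y$ and $\chi$ have Taylor coefficients in $\delta^2$ that are polynomials in
$z$. So the same is true of the Laurent coefficients of $F_m$.

Suppose that $F_m$ is the first coefficient with a pole along a component of $\{\delta=0\}$. At a generic point of
this component, its leading Laurent coefficient is a polynomial $\Pi(z)\neq0$. Expand $q=D^2\ln\cT$ formally as
\[
q=q_0\exp\Big(\sum_{n\geqslant1}w_nt^n\Big),\qquad q_0=ty\quad(h=0),\qquad q_0=\chi^{-2}\quad(h=\tfrac12).
\]
The first $w_n$ with a pole has $n=m-1$ if $h=0$, and $n=m$ if $h=\frac12$. In both cases $n\geqslant1$, by
\eqref{F}. Its leading Laurent coefficient is
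\[
f=y^{-1}(D+m)^2\Pi\quad(h=0),\qquad f=\chi^2(D+m)^2(\Pi/\chi)\quad(h=\tfrac12).
\]
This is a non-zero rational function of $z$, because $D+m$ is injective on rational functions.

The coefficient of $t^n$ in \eqref{E} expresses $((D+n)^2+V)w_n$ in terms of $q_0$ and $w_1,\dots,w_{n-1}$. Here
$V=a/y+2/y^2$ if $h=0$, and $V=2/y$ if $h=\frac12$. Hence $((D+n)^2+V)f=0$ at $\delta=0$. But there $y$ is a
non-constant polynomial, so $V\to0$ as $z\to\infty$, and the left-hand side is asymptotic to $n^2f$. This
contradiction shows that no $F_m$ has a pole.

Finally, fix $a$ and the value of $y$ (respectively $\chi$) at one point. The remaining parameters, with
$|\delta|\leqslant1/10$, form a compact analytic curve with boundary $|\delta|=1/10$. By Lemma~\ref{lem:A}, the
series \eqref{F} converges uniformly on this boundary for $\eta<c(1/10)$, locally uniformly in $z$ and in the
fixed quantities. The maximum principle gives the same convergence on the whole curve.
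\end{proof}

\end{document}
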